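\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mc}{{\rm mc}}
\newcommand{\midc}{*_{\rm mid}}
\newcommand{\hpsi}{\hat\psi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the $p$-curvature of the middle convolution\\ of two Fuchsian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
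\maketitle

\begin{abstract}
Dettweiler and Reiter showed that the middle convolution $\mc_\mu$ changes the index of nilpotence of the $p$-curvature by at most one. We extend this to the convolution of two Fuchsian systems. If their indices are $k$ and $l$, one of them is nondegenerate, and $p$ is not too small, then the convolution has index $k+l-2$, $k+l-1$ or $k+l$. A formula decides which value occurs.

For $\mc_\mu$ itself we determine the whole Jordan form of the $p$-curvature, without assuming nilpotence. Examples show that all the bounds, including the bound on $p$, are optimal.
\end{abstract}

\section*{Introduction}

Katz \cite{Katz96} defined the middle convolution of two local systems on the affine line. When the second factor is the Kummer system $Y'=\mu Y/t$, Dettweiler and Reiter \cite{DR03} turned it into an operation $\mc_\mu$ on Fuchsian systems
\[ F:\;Y'=\sum_{i=1}^r\frac{A_i}{t-t_i}\,Y . \]
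In \cite[Thm.~1]{DR06} they proved the following for rational $\mu$. If the $p$-curvature $\psi(F)$ is nilpotent of index $k$, then $\psi(\mc_\mu(F))$ is nilpotent of index $k-1$, $k$ or $k+1$. Here the \emph{index}, called rank in loc.~cit., is the least $k\ge0$ with $\psi(F)^k=0$. In particular, $\mc_\mu$ preserves \emph{global nilpotence}, that is, nilpotence at almost all primes of a number field.

In this note we replace the Kummer system by an arbitrary Fuchsian system $G$, and we compute the index of the convolution $F*G$ exactly. The system $F*G$ is defined in Section~\ref{sec11}. Put $N(F)=\sum_i\rk A_i$. The systems to be convolved are always assumed to have $N\geq1$. We call $F$ \emph{nondegenerate} if the kernels of the $A_i$ intersect in zero and their images span the whole space. This holds for irreducible $F$. In Section~\ref{sec2} we attach to $F$ a function $d_F$ on $\ZZ/p\ZZ$, which records the last nonvanishing iterates of the Okubo systems of $F$.

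\begin{mainthm}\label{A}
Let $F$ and $G$ be Fuchsian systems over a field of characteristic $p$ whose $p$-curvatures are nilpotent of indices $k$ and $l$.
\begin{enumerate}
\item The $p$-curvature of $F*G$ is nilpotent of index $m\le k+l$.
\item Suppose that $p\ge N(F)+N(G)-1$ or that $N(G)=1$. Then
\[ m=\max_{\nu\in\ZZ/p\ZZ}\left\lfloor\frac{d_F(\nu)+d_G(-1-\nu)}{p}\right\rfloor . \]
If in addition $G$ is nondegenerate, then $m\in\{k+l-2,\;k+l-1,\;k+l\}$.
\end{enumerate}
\end{mainthm}

The Kummer system has $l=N(G)=1$, which gives back the three values of \cite{DR06}. Over number fields we obtain the same statement for Katz's convolution $\midc$ (see Section~\ref{sec12}), and a converse to the preservation of global nilpotence.

\begin{mainthm}\label{B}
Let $K$ be a number field.
\begin{enumerate}
\item Let $F$ and $G$ be absolutely irreducible nontrivial systems over $K(t)$ with regular singularities. The following holds at almost all primes of $K$: if $\psi(F)$ and $\psi(G)$ are nilpotent of indices $k$ and $l$, then $\psi(F\midc G)$ is nilpotent of index $k+l-2$, $k+l-1$ or $k+l$.
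\item Let $F$ and $G$ be Fuchsian systems over $K$. Then $F*G$ is globally nilpotent if and only if $\mc_\mu(F)$ and $\mc_{-\mu}(G)$ are both globally nilpotent for some $\mu\in K$.
\end{enumerate}
\end{mainthm}

For general $G$ we determine only the largest Jordan block. In the Kummer case we determine all of them. Let $F:Y'=CY$ have rank $n$ over a field $K$ of characteristic $p$. For $0\le a,b<p$, let $\cP_a\subset K(t)^n$ be the $K(t)$-span of the polynomial solutions of $F$ of degree at most $a$. Let $\cQ_b\subset K(t)^n$ be the annihilator of the polynomial solutions of degree at most $b$ of the dual system $F^*:Y'=-C^{\rm tr}Y$.

\begin{mainthm}\label{C}
Let $F$ be a Fuchsian system in characteristic $p$ and let $\mu\in\{1,\dots,p-1\}$. Put $\psi=\psi(F)$ and $\tilde\psi=\psi(\mc_\mu(F))$.
\begin{enumerate}
\item The matrices $\psi$ and $\tilde\psi$ have the same Jordan blocks with nonzero eigenvalue. If $\lambda_1\ge\lambda_2\ge\cdots$ and $\tilde\lambda_1\ge\tilde\lambda_2\ge\cdots$ are the sizes of their nilpotent blocks, padded with zeros, then $|\lambda_i-\tilde\lambda_i|\le1$ for every $i$.
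\item For all $j\ge0$,
\[ \rk\tilde\psi^{\,j+1}=\dim\,(\psi^j\cQ_\mu+\cP_{p-\mu})/\cP_{p-\mu}. \]
\end{enumerate}
\end{mainthm}

Since $\mc_\mu(F)$ has rank $N(F)-\dim\ker(A_1+\dots+A_r+\mu)$, this determines $\tilde\psi$ up to conjugation. For instance, the index rises from $k$ to $k+1$ exactly when $\psi^{k-1}\cQ_\mu\not\subset\cP_{p-\mu}$. For $k\ge2$ it drops to $k-1$ exactly when $\psi^{k-2}\cQ_\mu\subset\cP_{p-\mu}$.

Upper bounds for the nilpotence of direct images go back to Katz \cite[5.10]{Katz70}. Ogus and Vologodsky \cite{OV} replaced his multiplicative estimate by an additive one, and Theorem~\ref{A}(1) is a bound of their type. Wakabayashi \cite{Wak} proved that global nilpotence is stable under the six operations on holonomic modules. The main new points here are the lower bounds and the exact formulas. The lower bound of \cite{DR06} comes from the invertibility of $\mc_\mu$, which is not available for general $G$. For the Jordan--Pochhammer case of the KZ equations, Varchenko and Vologodsky \cite{VV} describe the $p$-curvature through polynomial solutions of these equations and of their duals. The behaviour of Hodge numbers under convolution was determined in \cite{DS} and \cite{DR18}.

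Our proofs start from the product formula of Dettweiler and Reiter for the iterates of an Okubo system, and from the known description of convolution by the Laplace transform (\cite[2.10]{Katz96}; see \cite{Yam} for the matrix form). We read the index as a pole order in the Laplace transform and show that these pole orders add in tensor products. Theorem~\ref{C} comes from a factorization $\psi=vu$, $\tilde\psi=uv$ in which $\ker u$ and $\im v$ can be computed.

The last section gives examples. All three values in Theorem~\ref{A} occur for all $k$ and $l$, the lower bound can fail for $p=N(F)+N(G)-2$, and every pair of partitions allowed by Theorem~\ref{C}(1), with $\lambda$ nonempty, occurs for a globally nilpotent system.

\section{The middle convolution of two systems}

\subsection{Okubo triples}\label{sec11}

Let $K$ be a field. A \emph{morphism} from $Y'=CY$ to $Z'=DZ$ is a matrix $g$ over $K(t)$ with $g'+gC=Dg$. The \emph{iterates} of $Y'=CY$ are defined by $C_0=1$ and $C_{m+1}=C_m'+C_mC$, so that $Y^{(m)}=C_mY$ for every solution $Y$.

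\begin{defn}
An \emph{Okubo triple} $\bV=(V,T,B)$ is a finite dimensional $K$-vector space $V\ne0$ with two endomorphisms. We write $R=(t-T)^{-1}$. For $\nu\in\ZZ$ we let $O_\nu$ be the system $Z'=R(B+\nu)Z$, and we put $D_0(\nu)=1$ and
\[ D_m(\nu)=R(B+\nu-m+1)\cdots R(B+\nu-1)\,R(B+\nu). \]
A \emph{factorization} is a pair of $K$-linear maps $\pi:V\to U$, $\iota:U\to V$ with $B=\iota\pi$ and $\dim U<\infty$. Its \emph{system} is $Y'=\pi R\iota\,Y$. It is \emph{minimal} if $\pi$ is surjective and $\iota$ is injective, so that $U=V/\ker B$.
\end{defn}

The next lemma is a variant of the product formula in \cite[Section~2]{DR06}.

\begin{lem}\label{product}
Let $F:Y'=CY$ be the system of a factorization. Then $R\iota:F\to O_{-1}$ and $R(B+\nu):O_\nu\to O_{\nu-1}$ are morphisms. The $m$-th iterate of $O_\nu$ is $D_m(\nu)$, and
\[ C_m=\pi D_{m-1}(-1)R\iota\qquad(m\ge1). \]
\end{lem}

\begin{proof}
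Since $R'=-R^2$, we have $(R\iota)'+R\iota C=R(B-1)R\iota$. So $R\iota$ is a morphism. The same computation with $B+\nu$ in place of $B$, and with $\pi=1$, $\iota=B+\nu$, shows that $R(B+\nu)$ is a morphism. Hence $D_m(\nu)$ is a morphism $O_\nu\to O_{\nu-m}$, which means
\[ D_m(\nu)'+D_m(\nu)R(B+\nu)=D_{m+1}(\nu). \]
Likewise $g=D_{m-1}(-1)R\iota$ is a morphism $F\to O_{-m}$, so $(\pi g)'+\pi gC=\pi R(B-m)g$. Both formulas follow by induction.
\end{proof}

A Fuchsian system $F$ of rank $n$, with distinct points $t_i\in K$ and residues $A_i$, defines a triple $\bV_F$ with a factorization. Put $V=\bigoplus_iK^n/\ker A_i$ and let $T$ act by $t_i$ on the $i$-th summand. Let $\iota:K^n\to V$ be the diagonal map, $\pi((v_i))=\sum A_iv_i$ and $B=\iota\pi$. The system of this factorization is $F$, and $\dim V=N(F)$. The factorization is minimal if and only if $F$ is nondegenerate.

\begin{defn}
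The convolution of two triples is
\[ \bV_1*\bV_2=(V_1\otimes V_2,\;T_1\otimes1+1\otimes T_2,\;B_1\otimes1+1\otimes B_2). \]
The \emph{middle convolution} $F*G$ of two Fuchsian systems is the system of the minimal factorization of $\bV_F*\bV_G$.
\end{defn}

The system $F*G$ is Fuchsian, possibly of rank zero. Over a number field its formation commutes with reduction at almost all primes.

If $G$ is the Kummer system with parameter $\mu\ne0$, then $\bV_F*\bV_G=(V,T,B+\mu)$. In the notation of \cite{DR06}, the system $O_0$ of this triple is the naive convolution modulo $\mathfrak k$, and $\ker(B+\mu)$ is the image of $\mathfrak l$. Thus $F*G=\mc_\mu(F)$. We use the convention $\mc_0(F)=F$.

\subsection{The Laplace transform and Katz's convolution}\label{sec12}

The \emph{Laplace transform} of a triple is the connection
\begin{equation}\label{nabla}
\nabla=\frac{d}{d\tau}+T+\frac B\tau\qquad\text{on}\qquad\cM(\bV)=V[\tau,\tau^{-1}].
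\end{equation}
It turns $\bV_1*\bV_2$ into the tensor product of connections. The rest of this subsection is used only for Theorem~\ref{B}(1).

Let $K=\overline\QQ$. We make $\cM(\bV)$ a module over the Weyl algebra by letting $t$ act as $\nabla$ and $\partial_t$ as $-\tau$. Let $M(\bV)$ be its minimal extension at $\tau=0$, that is, the smallest submodule with $\tau$-torsion quotient.

Let $F_1,F_2$ be irreducible systems with regular singularities, not isomorphic to $Y'=0$, and let $M_1,M_2$ be their minimal extensions to the affine line. Katz's convolution $M_1\midc M_2$ is the image of the $!$-convolution in the $*$-convolution, see \cite[Section~1]{DR18}. We write $F_1\midc F_2$ for its generic fibre. We use three standard facts.
\begin{enumerate}
\item[(a)] The localized Fourier transform $M_i[\partial_t^{-1}]$ is an irreducible connection on $\{\tau\ne0\}$. It is regular at $0$ and has slopes at most $1$ at $\infty$, and $M_i$ is its minimal extension at $\tau=0$ \cite[V.2]{Sab}.
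\item[(b)] Every irreducible connection with these properties has a basis in which it takes the form \eqref{nabla}. This is Bolibruch's theorem on the Birkhoff standard form, see \cite{Bol} and \cite[IV.5]{Sab}. It passes from $\mathbb C$ to $\overline\QQ$ by specialization.
\item[(c)] Over $\{\tau\neq0\}$, the Fourier transform turns both convolutions into the tensor product \cite[Ch.~12]{Katz90}. The module $M_1\midc M_2$ has no nonzero constant submodule or quotient \cite[2.6]{Katz96}, so it is the minimal extension at $\tau=0$ of this tensor product.
\end{enumerate}
Hence there are triples with
\begin{equation}\label{katz}
M_i\simeq M(\bV_i),\qquad M_1\midc M_2\simeq M(\bV_1*\bV_2).
\end{equation}

\begin{lem}\label{fibre}
Let $s\ge0$ be an integer such that all integer eigenvalues of $B$ lie in $[-s,s]$. Then the generic fibre of $M(\bV)$ is the image of $D_{2s+1}(s):O_s\to O_{-s-1}$.
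\end{lem}

\begin{proof}
As a $K[t]$-module, $\cM(\bV)$ is presented by the generating spaces $\tau^jV$, $j\in\ZZ$, and the relations
\[ t\cdot\tau^jv-\tau^jTv=\tau^{j-1}(B+j)v. \]
The submodule $M(\bV)$ contains $\tau^jV$ for large $j$. Since $B+j$ is invertible for $j>s$, it contains $\tau^sV$. By minimality it is generated by $\tau^sV$ over the Weyl algebra.

For $Z\in K(t)\otimes V$, regard $(t-T)Z$ as an element of $K(t)\otimes\tau^jV$, and let $e_j(Z)$ be its image in $K(t)\otimes_{K[t]}\cM(\bV)$. The relations become $e_j(Z)=e_{j-1}(R(B+j)Z)$, and they give $\partial_te_j(Z)=e_j(Z'-R(B+j)Z)$. So the generic fibre of $\cM(\bV)$ is the direct limit of the morphisms $O_j\to O_{j-1}$. These are isomorphisms for $j<-s$. Thus the limit is $O_{-s-1}$, and the generic fibre of $M(\bV)$ is the image of $O_s$ in it.
\end{proof}

\section{The index of nilpotence under convolution}\label{sec2}

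Let $K$ have characteristic $p$. The $p$-curvature of $F:Y'=CY$ is $\psi(F)=C_p=-(d/dt-C)^p$. It commutes with morphisms.

\subsection{The function $d$}

\begin{defn}
For a triple $\bV$ and $\nu\in\ZZ$, put
\[ d(\nu)=\sup\{m\ge0:\;D_m(\nu)\ne0\}. \]
For $\bV=\bV_F$ we write $d_F$.
\end{defn}

Since $D_{m+1}(\nu+1)=D_m(\nu)R(B+\nu+1)$, we have
\begin{equation}\label{step}
d(\nu+p)=d(\nu),\qquad d(\nu+1)\le d(\nu)+1 .
\end{equation}
So $d$ is finite everywhere or nowhere. In the first case we call $\bV$ \emph{nilpotent}.

\begin{lem}\label{index}
Let $F$ be the system of a factorization of $\bV$. Then $\psi(F)$ is nilpotent if and only if $\bV$ is. In that case its index $k$ satisfies
\[ d(0)\le kp,\qquad d(-1)\ge(k-1)p-1 . \]
If the factorization is minimal, then $k=\lceil d(0)/p\rceil$.
\end{lem}

\begin{proof}
Lemma~\ref{product} and the equality $R\iota\pi=R(B-jp)$ give
\begin{equation}\label{powers}
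\psi^j=\pi D_{jp-1}(-1)R\iota\quad(j\ge1),\qquad R\iota\,\psi^j\,\pi=D_{jp+1}(0)\quad(j\ge0).
\end{equation}
All claims follow from these identities. (The bound on $d(-1)$ is trivial for $k\le1$.)
\end{proof}

\subsection{Pole orders in the Laplace transform}

Extend $\nabla$ to $W=V((\tau))$. Put $E=V[[\tau]]$ and let $\ord$ denote the order at $\tau=0$. The operator $\hpsi=\nabla^p$ is $K((\tau))$-linear.

\begin{lem}\label{pole}
For every $\nu\in\ZZ$,
\[ \inf\{\ord\nabla^mf:\;f\in\tau^\nu E,\ m\ge0\}=\nu-d(\nu). \]
Moreover, $\bV$ is nilpotent if and only if the eigenvalues of $\hpsi$ are integral over $K[[\tau]]$.
\end{lem}

\begin{proof}
Write $\nabla=T+S$, where $S(\tau^jv)=\tau^{j-1}(B+j)v$. As power series in an indeterminate $t^{-1}$, we have $(t-\nabla)^{-1}=\sum_i(RS)^iR$. Hence
\[ \sum_{m\ge0}t^{-m-1}\nabla^m(\tau^jv)=\sum_{i\ge0}\tau^{j-i}D_i(j)Rv\qquad(v\in V). \]
So the infimum taken over $f\in\tau^jV$ equals $j-d(j)$. By \eqref{step} this is nondecreasing in $j$. The first claim follows, because each $\nabla^m$ is continuous.

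Thus $\bV$ is nilpotent if and only if the elements of the sets $\nabla^mE$ have uniformly bounded poles. As $\nabla^{qp+e}=\hpsi^q\nabla^e$, this holds if and only if the powers of $\hpsi$ have uniformly bounded poles. In that case $\hpsi$ preserves the lattice $\sum_q\hpsi^qE$, so its eigenvalues are integral. The converse follows from the Cayley--Hamilton theorem.
\end{proof}

Assume that $\bV$ is nilpotent. The operator $\Theta=\tau\nabla$ is $K((\tau^p))$-linear and does not decrease $\ord$. The identity $\tau^m\nabla^m=\Theta(\Theta-1)\cdots(\Theta-m+1)$ gives $\Theta^p-\Theta=\tau^p\hpsi$. Therefore
\[ \Theta^{p^{i+1}}-\Theta^{p^i}=\tau^{p^{i+1}}\hpsi^{\,p^i}\longrightarrow0 . \]
So $\Sigma=\lim_i\Theta^{p^i}$ exists. It satisfies $\Sigma^p=\Sigma$ and $\Sigma\tau=\tau(\Sigma+1)$, commutes with $\Theta$ and preserves each $\tau^jE$. Its eigenspaces $W^e$, $e\in\ZZ/p\ZZ$, therefore satisfy
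\[ \tau W^e=W^{e+1},\qquad\nabla W^e\subset W^{e-1},\qquad\tau^jE=\bigoplus_e(\tau^jE\cap W^e). \]
For $w\in W^0$ and $j\in\ZZ$ put
\[ \ord^*w=\min_{q\ge0}\ord\hpsi^qw,\qquad h(j)=\min\{\ord^*w:\;w\in\tau^jE\cap W^0\}. \]

\begin{lem}\label{hd}
One has $h(j)=j+p-1-d(j-1)$.
\end{lem}

\begin{proof}
Let $e\not\equiv0$ and $0\ne f\in W^e$. Then $\Theta^{p^i}f\to ef$, so for large $i$
\[ \ord f\le\ord\Theta f\le\ord\Theta^{p^i}f=\ord f . \]
Thus $\nabla:W^e\to W^{e-1}$ lowers the order by exactly one. It is bijective, being an injective map between $K((\tau^p))$-spaces of the same finite dimension.

Now let $0\le e<p$. By the above, $\nabla^e$ maps $\tau^\nu E\cap W^e$ onto $\tau^{\nu-e}E\cap W^0$. For $0\neq f\in W^e$, the least order in the sequence $f,\nabla f,\nabla^2f,\dots$ is attained at a term lying in $W^0$. These terms are the $\hpsi^q\nabla^ef$. Since $h$ is nondecreasing, Lemma~\ref{pole} gives
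\[ \nu-d(\nu)=\min_{0\le e<p}h(\nu-e)=h(\nu-p+1). \]
Take $\nu=j+p-1$.
\end{proof}

\begin{prop}\label{key}
Let $\bV_1,\bV_2$ be nilpotent triples of dimensions $N_1,N_2$, with functions $d_1,d_2$. Then $\bV=\bV_1*\bV_2$ is nilpotent, and
\[ d(\nu)\le1-p+\max_{\nu_1+\nu_2=\nu-1}\bigl(d_1(\nu_1)+d_2(\nu_2)\bigr). \]
Equality holds if $p\ge N_1+N_2-1$ or $N_2=1$.
\end{prop}

\begin{proof}
We have $W=W_1\otimes_{K((\tau))}W_2$ and $E=E_1\otimes E_2$, and $\ord$ is additive on pure tensors. The Leibniz rule gives $\hpsi=\hpsi_1\otimes1+1\otimes\hpsi_2$. So $\bV$ is nilpotent by Lemma~\ref{pole}.

The Leibniz rule also holds for each $\Theta^{p^i}$, hence for $\Sigma$. So $f_1\otimes f_2\in W^{e_1+e_2}$ whenever $f_i\in W_i^{e_i}$. It follows that $\tau^jE\cap W^0$ is additively generated by the tensors $f_1\otimes f_2$ with $f_1\in\tau^jE_1\cap W_1^e$, $f_2\in E_2\cap W_2^{-e}$ and $0\le e<p$. Such a tensor equals $\tau^{-e}f_1\otimes\tau^ef_2$. Therefore $\tau^jE\cap W^0$ is additively generated by the tensors
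\begin{equation}\label{gens}
w_1\otimes w_2,\qquad0\neq w_i\in\tau^{j_i}E_i\cap W_i^0,\quad j_1+j_2=j .
\end{equation}
For these we have
\begin{equation}\label{binom}
\hpsi^q(w_1\otimes w_2)=\sum_{c=0}^q\binom qc\,\hpsi_1^{\,c}w_1\otimes\hpsi_2^{\,q-c}w_2 ,
\end{equation}
so that $\ord^*(w_1\otimes w_2)\ge\ord^*w_1+\ord^*w_2$.

Under the additional hypothesis this is an equality. Indeed, let $q_i$ be the least exponent with $\ord\hpsi_i^{\,q_i}w_i=\ord^*w_i$. The characteristic polynomial of $\hpsi_i$ has coefficients in $K[[\tau]]$, so $q_i\le N_i-1$. Take $q=q_1+q_2$ in \eqref{binom}. A term with $c\ne q_1$ has $c<q_1$ or $q-c<q_2$, so its order exceeds $\ord^*w_1+\ord^*w_2$. The coefficient $\binom q{q_1}$ of the remaining term is nonzero, because $q<p$ or $q_2=0$. This proves the equality.

By \eqref{gens} we obtain $h(j)\ge\min_{j_1+j_2=j}(h_1(j_1)+h_2(j_2))$, with equality under the additional hypothesis. Now apply Lemma~\ref{hd} with $j=\nu+1$ and $j_i=\nu_i+1$.
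\end{proof}

\begin{cor}\label{sandwich}
In the same situation,
\[ d(\nu_1+\nu_2)\le d_1(\nu_1)+d_2(\nu_2). \]
If $p\ge N_1+N_2-1$ or $N_2=1$, then also $d(\nu_1+\nu_2)\ge d_1(\nu_1)+d_2(\nu_2)-p$.
\end{cor}

\begin{proof}
The maximum in Proposition~\ref{key} may be taken over the pairs $(\nu_1+e,\nu_2+p-1-e)$ with $0\le e<p$. By \eqref{step}, each pair contributes at most $d_1(\nu_1)+d_2(\nu_2)+p-1$. The pair with $e=0$ contributes at least $d_1(\nu_1)+d_2(\nu_2)-1$.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $d$ belong to $\bV_F*\bV_G$. By Lemma~\ref{index} and Corollary~\ref{sandwich},
\[ m=\lceil d(0)/p\rceil,\qquad d(0)\le d_F(0)+d_G(0)\le(k+l)p . \]
This proves (1). The formula in (2) follows from Proposition~\ref{key}, since $\lceil(x+1-p)/p\rceil=\lfloor x/p\rfloor$ for integers $x$. If $G$ is nondegenerate, Lemma~\ref{index} gives
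\[ d_F(-1)+d_G(0)\ge(k-1)p-1+(l-1)p+1=(k+l-2)p . \]
Hence $m\ge k+l-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(1) After enlarging $K$, choose triples $\bV_1,\bV_2$ for $F,G$ as in \eqref{katz}, and put $\bV=\bV_1*\bV_2$. Choose $s$ so large that Lemma~\ref{fibre} applies to $\bV_1$ and $\bV_2$ with $s$, and to $\bV$ with $2s$. At almost all primes the three resulting descriptions as images remain valid after reduction, and $p\ge N_1+N_2-1$. Fix such a prime.

For any triple, $\psi^j$ vanishes on the image of $D_{2s+1}(s)$ if and only if
\[ D_{2s+1}(s)\,\psi(O_s)^j=D_{jp+2s+1}(s)=0, \]
that is, if and only if $d(s)-2s\le jp$. Since $k,l\ge1$, it follows that
\[ (k-1)p<d_1(s)-2s\le kp,\qquad(l-1)p<d_2(s)-2s\le lp . \]
Corollary~\ref{sandwich} gives $(k+l-3)p<d(2s)-4s\le(k+l)p$. The same criterion, applied to $\bV$ with $2s$, proves the claim.

(2) Write $\bV_F=(V_1,T_1,B_1)$ and $\bV_G=(V_2,T_2,B_2)$. For every $\mu\in K$, the triples
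\[ \bV_1=(V_1,T_1,B_1+\mu),\qquad\bV_2=(V_2,T_2,B_2-\mu) \]
have convolution $\bV_F*\bV_G$. The systems $\mc_\mu(F)$ and $\mc_{-\mu}(G)$ come from factorizations of $\bV_1$ and $\bV_2$. So the condition is sufficient, by Lemma~\ref{index} and Proposition~\ref{key}.

Conversely, let $F*G$ be globally nilpotent and choose $\mu$ with $\Tr(B_1+\mu)=0$. At almost all primes, $p\nmid N_1$ and $\bV_1*\bV_2$ is nilpotent. Let $\xi_i$ and $\eta_j$ be the eigenvalues of $\hpsi_1$ and $\hpsi_2$, with multiplicities. All $\xi_i+\eta_j$ are integral by Lemma~\ref{pole}. The connection induced by $\nabla_1$ on the top exterior power is $d/d\tau+\Tr T_1$. Hence $\sum_i\xi_i=\Tr\hpsi_1=(\Tr T_1)^p$ is integral. Thus
\[ N_1\eta_j=\sum_i(\xi_i+\eta_j)-\sum_i\xi_i \]
is integral, and so are all $\eta_j$ and all $\xi_i$. Lemmas~\ref{pole} and~\ref{index} finish the proof.
\end{proof}

\section{The Jordan form of the $p$-curvature under $\mc_\mu$}

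Let $F$ be a Fuchsian system over a field $K$ of characteristic $p$, with the triple and factorization of Section~\ref{sec11}. We use Cartier's theorem that a system with vanishing $p$-curvature is spanned over $K(t)$ by its rational solutions \cite[Thm.~5.1]{Katz70}.

\begin{lem}\label{poly}
For $0\le a,b<p$,
\[ \ker\bigl(D_a(-1)R\iota\bigr)=\cP_a,\qquad\im\bigl(\pi D_b(b)\bigr)=\cQ_b . \]
\end{lem}

\begin{proof}
Put $g=D_a(-1)R\iota$. If $Y$ solves $F$, then $Z=R\iota Y$ solves $O_{-1}$, and $gY=Z^{(a)}$ by Lemma~\ref{product}. If $Y$ is a polynomial solution of degree at most $a$, then $A_iY(t_i)=0$ for all $i$. So $Z$ is a polynomial of degree less than $a$, and $gY=0$. Thus $\cP_a\subset\ker g$.

Conversely, $\ker g$ is a subsystem, and $\psi=\pi D_{p-1-a}(-a-1)\,g$ vanishes on it. So it is spanned by rational solutions $Y$. For such a solution,
\begin{equation}\label{lin}
(t-T)Z=\iota Y,\qquad Y'=\pi Z,
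\end{equation}
and $Z^{(a)}=0$, whence $Y^{(a+1)}=0$. In the basis $1,t,\dots,t^{p-1}$ of $K(t)$ over $K(t^p)$ we therefore have
\[ Z=\sum_{j<a}z_jt^j,\qquad Y=\sum_{j\le a}y_jt^j . \]
Only powers $t^j$ with $j\le a<p$ occur in \eqref{lin}. So \eqref{lin} is a homogeneous linear system for the $y_j,z_j$ with coefficients in $K$. Its solutions over $K(t^p)$ are spanned by its solutions over $K$. The latter give polynomial solutions of $F$ of degree at most $a$. Hence $Y\in\cP_a$.

For the second equality, note that the triple of $F^*$ is isomorphic to $(V^*,T^{\rm tr},-B^{\rm tr})$, with factorization $\iota^*=\pi^{\rm tr}$, $\pi^*=-\iota^{\rm tr}$. For this triple,
\[ D^*_b(-1)R^{\rm tr}\iota^*=(-1)^bR^{\rm tr}\bigl(\pi D_b(b)\bigr)^{\rm tr}. \]
Apply the first equality to $F^*$ and take annihilators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Put $b=\mu$ and $a=p-\mu$. Let $B+\mu=\tilde\iota\tilde\pi$ be the minimal factorization, and set
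\[ u=\tilde\pi D_{a-1}(-1)R\iota,\qquad v=\pi D_{b-1}(b-1)R\tilde\iota . \]
We have $R\tilde\iota\tilde\pi=R(B+b)=R(B-a)$ and $R\iota\pi=RB$. By Lemma~\ref{product},
\[ vu=\pi D_{p-1}(-1)R\iota=\psi,\qquad uv=\tilde\pi D_{p-1}(b-1)R\tilde\iota=\tilde\psi . \]
Flanders' theorem \cite{Fla} says that two products $vu$ and $uv$ of rectangular matrices have the same Jordan blocks with nonzero eigenvalue, and that the ordered sizes of their nilpotent blocks differ termwise by at most one. This gives (1).

Further, $R\tilde\iota\,u=D_a(-1)R\iota$ and $v\tilde\pi=\pi D_b(b)$. Since $\tilde\iota$ is injective and $\tilde\pi$ is surjective, Lemma~\ref{poly} gives $\ker u=\cP_a$ and $\im v=\cQ_b$. Now (2) follows from $\tilde\psi^{\,j+1}=u\psi^jv$.
\end{proof}

\begin{rem}
Over a number field, with $0\neq\mu\in\QQ$, Theorem~\ref{C} applies at almost all primes. Part (1) holds at every prime at which the $t_i$ and $A_i$ are integral and $\mu$ is a unit, even if ranks drop under reduction. To see this, use the images of the standard lattice of $K^{nr}$ in $V$ and in $V/\ker(B+\mu)$. Then $T,\iota,\pi,\tilde\iota,\tilde\pi$ are integral, and the identities $\psi=vu$, $\tilde\psi=uv$ do not require minimality.
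\end{rem}

Polynomial solutions also decide when the upper bound of Theorem~\ref{A} is attained.

\begin{cor}\label{top}
In Theorem~\ref{A}, let $p\ge N(F)+N(G)-1$. Then $m=k+l$ if and only if there are $a,a',b,b'\ge0$ with $a+a'=b+b'=p-1$ and
\[ \psi(F)^{k-1}\cQ_b(F)\not\subset\cP_a(F),\qquad\psi(G)^{l-1}\cQ_{b'}(G)\not\subset\cP_{a'}(G). \]
\end{cor}

\begin{proof}
By \eqref{powers},
\[ D_{(k-1)p+a+b+1}(b)=D_a(-1)R\iota\;\psi(F)^{k-1}\;\pi D_b(b). \]
By Lemma~\ref{poly}, the two conditions therefore say that $a\le x$ and $a'\le x'$, where
\[ x=d_F(b)-(k-1)p-b-1,\qquad x'=d_G(b')-(l-1)p-b'-1 . \]
Both $x$ and $x'$ are at most $p-1$, by \eqref{step} and Lemma~\ref{index}. So suitable $a,a'$ exist if and only if $x+x'\ge p-1$, that is, $d_F(b)+d_G(b')\ge(k+l)p$. Now use Theorem~\ref{A}.
\end{proof}

\section{Examples showing that the bounds are optimal}

Let $J_k$ be the upper triangular nilpotent Jordan block of size $k$, and let $E_{ij}$ be the matrix units. If a system has a simple pole at $0$ with residue $A$, then the recursion for the iterates gives
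\begin{equation}\label{lead}
t^p\psi|_{t=0}=A(A-1)\cdots(A-p+1)=A^p-A .
\end{equation}
For $Y'=AY/t$ one has exactly $\psi=(A^p-A)/t^p$.

\subsection{The three values and the bound on $p$}

\begin{prop}
For all $k,l\ge1$, each of the three values in Theorem~\ref{A} is attained, at almost all primes, by a pair of nondegenerate globally nilpotent systems over $\QQ$. For every prime $p$ there are nondegenerate systems $F,G$ over $\FF_p$ with $p=N(F)+N(G)-2$ and $m<k+l-2$.
\end{prop}

\begin{proof}
For $\alpha\ne0$ in the prime field, let $L_k(\alpha)$ be the system $Y'=(\alpha+J_k)Y/t$. It is nondegenerate, has $N=k$, and its $p$-curvature has index $k$. Put $J=J_k\otimes1+1\otimes J_l$. Then $L_k(\alpha)*L_l(\beta)$ is the system $Y'=(\alpha+\beta+J)Y/t$ modulo $\ker(\alpha+\beta+J)$.

If $p\ge k+l-1$, then $J$ has index $k+l-1$. So $m=k+l-1$ if $\alpha+\beta\not\equiv0$, and $m=k+l-2$ if $\alpha+\beta=0$. If instead $k,l\ge2$ and $p=k+l-2$, then $J^p=0$. For $L_k(1)*L_l(-1)$ this gives $m\le p-1=k+l-3$.

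For the value $k+l$, start with any two systems of indices $k$ and $l$, for instance $L_k(1)$ and $L_l(1)$. Add the scalar $\frac1{2(t-s_1)}+\frac1{2(t-s_2)}$ to both matrices, where $s_1\ne s_2$ are new points. For odd $p$ the $p$-curvatures do not change. A nonzero polynomial solution of either new system, or of its dual, vanishes at $s_1$ and $s_2$ to orders congruent to $\pm\frac12$ modulo $p$. So its degree is at least $p-1$. For large $p$, Corollary~\ref{top} applies with $a=a'=b=b'=(p-1)/2$.
\end{proof}

\subsection{All pairs of Jordan types}

\begin{prop}
Let $\mu\in\QQ\setminus\ZZ$. Let $\lambda\neq\emptyset$ and $\tilde\lambda$ be partitions with $|\lambda_i-\tilde\lambda_i|\le1$ for all $i$. Then there is a Fuchsian system $F$ over $\QQ$, in general reducible, such that $\psi(F)$ and $\psi(\mc_\mu(F))$ are nilpotent of Jordan types $\lambda$ and $\tilde\lambda$ for almost all $p$.
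\end{prop}

\begin{proof}
For $c\ge0$ consider the systems of rank $k$ with matrices
\begin{align*}
C^-&=\frac{J_k}t+\sum_{i=1}^{c}\frac{E_{1k}}{t-i}\qquad(k\ge2),\\
C^0&=\frac{J_k}t+\sum_{i=1}^{c+1}\frac{E_{kk}}{t-i},\qquad\qquad C^+=C^0-\frac{E_{11}}{t+1}.
\end{align*}
They are upper triangular, and their diagonal entries are logarithmic derivatives of rational functions. So $\psi$ is strictly upper triangular. By \eqref{lead} it is a single Jordan block.

Rational solutions lie in the kernel of the $p$-curvature. Hence those of the system are the vectors $fe_1$ with $f'=C_{11}f$, and those of the dual are the vectors $ge_k$ with $g'=-C_{kk}g$. Let $0<b<p$ represent $\mu$ and put $a=p-b$. Since $\mu\notin\ZZ$, both $a$ and $b$ tend to infinity with $p$. In particular $c+1\le a,b\le p-2$ for large $p$. A polynomial solution of a scalar equation with a residue $-1$ at a finite point is zero or has degree at least $p-1$. This gives the first two columns of the table
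\[
\begin{array}{c|cccc}
 &\cP_a&\cQ_b&\text{rank of }\mc_\mu&\text{type of }\tilde\psi\\ \hline
C^-&\ker\psi&\im\psi&k-1+c&(k-1,1^c)\\
C^0&\ker\psi&\FF_p(t)^k&k+c&(k,1^c)\\
C^+&0&\FF_p(t)^k&k+1+c&(k+1,1^c)
\end{array}
\]
The third column is $N$, because $\mu+\sum A_i$ is invertible. The fourth follows from Theorem~\ref{C}(2). Finally, $Y'=-\mu Y/t$ has type $(1)$, and its convolution is zero.

The operation $\mc_\mu$ commutes with direct sums. Take one summand for each pair $(\lambda_i,\tilde\lambda_i)$ with $\lambda_i>0$. Any remaining parts of $\tilde\lambda$ equal $1$. If there are such parts, the last summand is one of those in the table, and they are supplied by the choice of $c$.
\end{proof}

\end{document}
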